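\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bD}{\mathbf{D}}

\title[Principal eigenvalues of time-periodic systems]{On principal eigenvalues of symmetric time-periodic parabolic systems: one estimate for three limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For time-periodic cooperative parabolic systems with symmetric coupling, S.~Liu determined the limits of the principal eigenvalue $\lambda(\omega,\rho)$ as the frequency $\omega$ and the diffusion rate $\rho$ tend to zero. There are three regimes, linked by the critical value $C(\cdot)$ of a scalar Hamilton--Jacobi equation. We derive all three from the elementary estimate
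$0\le\lambda(\omega,\rho)-C(\omega/\sqrt\rho)\le\epsilon+K_\epsilon(\omega+\sqrt\rho)$.
The lower bound comes from a weighted energy identity, and the upper bound from mollifying the logarithm of the eigenfunction. The same identity gives a short proof of Liu's monotonicity theorem. Two examples show that irreducibility and regularity conditions left tacit in the original argument cannot be omitted.
\end{abstract}

\maketitle

\section{\bf Introduction}

This paper deals with the eigenvalue problem
\begin{equation}\label{eq:main}
\begin{cases}
\omega\partial_t\varphi-\rho\bD\Delta\varphi-\bA(x,t)\varphi=\lambda\varphi&\text{in }Q:=\Omega\times\T,\\
\partial_\nu\varphi=0&\text{on }\partial\Omega\times\T,
\end{cases}
\end{equation}
with frequency $\omega>0$ and diffusion rate $\rho>0$. Here $\T=\R/\mathbb Z$, so functions on $Q$ are $1$-periodic in $t$. The domain $\Omega\subset\R^N$ is smooth and bounded, with outer normal $\nu$, and $\bD={\rm diag}(d_1,\dots,d_n)$ has positive constant entries. The matrix $\bA=(a_{ij})$ is continuous on $\overline Q$ and symmetric, and $a_{ij}\ge0$ for $i\ne j$. It is also \emph{fully coupled}: the pairs $\{i,j\}$ with $a_{ij}\not\equiv0$ form a connected graph on $\{1,\dots,n\}$.

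We take as known the existence of the \emph{principal eigenvalue} $\lambda(\omega,\rho)$, a standard consequence of the Krein--Rutman theorem (see \cite{BH}). It is the unique real number for which \eqref{eq:main} has a solution whose components are positive on $\overline Q$ and belong to $X:=\bigcap_{q<\infty}W^{2,1}_q(Q)$.

\subsection{Background and motivations}
Problem \eqref{eq:main} decides the persistence of a population whose $n$ phenotypes diffuse and mutate in a periodic environment. Let $\mu(x,t)$ be the largest eigenvalue of $\bA(x,t)$, and put
\[
\underline C:=-\int_0^1\max_{x\in\overline\Omega}\mu(x,t)\,{\rm d}t,\qquad
C_*:=-\max_{x\in\overline\Omega}\int_0^1\mu(x,t)\,{\rm d}t.
\]
Near $(\omega,\rho)=(0,0)$, the principal eigenvalue passes from $\underline C$ to $C_*$ as $\omega/\sqrt\rho$ goes from $0$ to $\infty$. Liu and Lou \cite{LL} discovered this transition for $n=1$, and Liu \cite{Liu} extended it to systems. Related limits have since been studied for non-periodic scalar equations \cite{LLW}, nonlocal systems \cite{VX} and elliptic systems with drifts \cite{Liu26}.

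The proof in \cite{Liu} treats three regimes separately. When $\omega/\sqrt\rho$ has a positive or an infinite limit, it uses a uniform bound on $\sqrt\rho\log\varphi_i$, half-relaxed limits, test functions perturbed by Perron vectors, and a comparison theorem for viscosity solutions. When $\omega/\sqrt\rho\to0$, it uses an entropy-type identity, a monotonicity theorem, the limit $\omega\to0$ at fixed $\rho$, and Dancer's theorem \cite{Da} on elliptic systems. Two more viscosity arguments join the regimes. Our purpose is to replace these steps by one direct estimate.

\subsection{Main results: asymptotics and monotonicity}
For $p\in\R^N$, let $H(p,x,t)$ be the largest eigenvalue of $|p|^2\bD+\bA(x,t)$. For $\vartheta>0$ consider
\begin{equation}\label{eq:HJ}
F_\vartheta[U]:=\vartheta\partial_tU+H(\nabla U,x,t)=-c\ \text{ in }Q,\qquad
\partial_\nu U=0\ \text{ on }\partial\Omega\times\T.
\end{equation}
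The limits of $\lambda$ will be obtained under the condition
\begin{equation}\label{eq:I}
\bA(x,t)\text{ is irreducible for every }(x,t)\in Q.\tag{I}
\end{equation}
The theorem to be reproved is the following.

\begin{theorem}[{\cite[Theorem 1.2]{Liu}}]\label{th:limits}
Assume \eqref{eq:I}.
\begin{itemize}
\item[(i)] For each $\vartheta>0$, there is exactly one constant $c=C(\vartheta)$ for which \eqref{eq:HJ} has a continuous viscosity solution. If $\bA$ is Lipschitz in $t$, uniformly in $x$, then there is a Lipschitz solution.
\item[(ii)] The function $C$ is continuous on $(0,\infty)$. It tends to $\underline C$ as $\vartheta\to0$ and to $C_*$ as $\vartheta\to\infty$.
\item[(iii)] As $(\omega,\rho)\to(0,0)$,
\[
\lambda(\omega,\rho)\to
\begin{cases}
\underline C&\text{if }\omega/\sqrt\rho\to0,\\
C(\vartheta)&\text{if }\omega/\sqrt\rho\to\vartheta\in(0,\infty),\\
C_*&\text{if }\omega/\sqrt\rho\to\infty.
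\end{cases}
\]
\end{itemize}
\end{theorem}

This wording departs from \cite{Liu} in two places, and in both the literal statement is false. First, only full coupling is listed there as a hypothesis. However, the proofs of \cite[Propositions 3.1 and 3.3]{Liu} use at every point the strictly positive eigenvector that \eqref{eq:I} provides. Under full coupling alone, all three limits in (iii) can fail (Example~\ref{ex:red}). Second, the critical value is defined there by Lipschitz solutions. By (i), this gives the same number whenever such a solution exists, but for merely continuous $\bA$ there may be none (Example~\ref{ex:lip}). We prove (ii) and (iii) with no regularity of $\bA$ beyond continuity.

It is convenient to \emph{define}
\begin{equation}\label{eq:C}
C(\vartheta):=\sup\big\{c\in\R:\ F_\vartheta[U]\le-c\text{ on }\overline Q\text{ for some }U\in C^1(\overline Q)\big\},
\end{equation}
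and to check afterwards that this is the constant in (i). The three limits then follow from the next result.

\begin{theorem}\label{th:estimate}
Assume \eqref{eq:I}. For every $\epsilon>0$ there is $K_\epsilon$, depending only on $\epsilon$, $\Omega$, $\bD$ and $\bA$, such that
\[
0\le\lambda(\omega,\rho)-C(\omega/\sqrt\rho)\le\epsilon+K_\epsilon(\omega+\sqrt\rho)\qquad\text{for all }\omega,\rho>0.
\]
\end{theorem}

The first inequality is \cite[Theorem 1.3]{Liu}. We obtain it by one integration by parts, with an exponential weight in the manner of Agmon \cite{Ag} and Davies \cite{Dv}. The second inequality appears to be new. Integrating the equations for $U_i=-\sqrt\rho\log\varphi_i$ shows that these functions differ by $O(\sqrt\rho)$ in $L^1_{\rm loc}$. Their mollifications are therefore close in $C^1$, and by convexity any one of them is almost a competitor in \eqref{eq:C} with $c=\lambda$. No pointwise estimate of the eigenfunction is needed. (For an elliptic system, \cite{Liu26} compares the components pointwise by Harnack inequalities.)

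Formulas of the type \eqref{eq:C}, and the smoothing of subsolutions by convexity, come from weak KAM theory. See \cite{CIPP}, and \cite{Is} for Neumann conditions.

Giving each component its own weight yields the monotonicity theorem as well. It is not used for Theorem~\ref{th:limits} and does not require \eqref{eq:I}.

\begin{theorem}[{\cite[Theorem 1.4]{Liu}}]\label{th:mono}
If $\rho_1\le\rho_2$ and $\omega_1/\sqrt{\rho_1}\le\omega_2/\sqrt{\rho_2}$, then $\lambda(\omega_1,\rho_1)\le\lambda(\omega_2,\rho_2)$.
\end{theorem}

Thus $\lambda$ is non-decreasing along every curve $\rho=\rho(\omega)$ with $\rho'\ge0$ and $(\rho/\omega^2)'\le0$, which is the form given in \cite{Liu}. Earlier cases are in \cite{LLPZ,LL,LLS}. The application of these theorems to level sets in \cite[Section 5]{Liu} is not revisited here.

\subsection{Organization of the paper}
Section~\ref{sec:pre} records some properties of $H$ and a lemma about the boundary. Theorems~\ref{th:limits} and~\ref{th:estimate} are proved in Section~\ref{sec:asym}, and Theorem~\ref{th:mono} in Section~\ref{sec:mono}. The solvability of \eqref{eq:HJ} is treated as known in \cite{Liu} and plays no part in our estimates. For completeness it is proved in Section~\ref{sec:exist}, which also contains the two examples.

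\section{\bf Preliminaries}\label{sec:pre}

Write $z=(x,t)$, $\underline d=\min_id_i$ and $\overline d=\max_id_i$. Let $M=\max_{\overline Q}\|\bA\|$, and let $m$ be the modulus of continuity of $\bA$, both in the operator norm. Rayleigh's formula
\begin{equation}\label{eq:ray}
H(p,z)=\max_{v\in\R^n,\,|v|=1}v^{\rm T}\big(|p|^2\bD+\bA(z)\big)v
\end{equation}
shows that $H$ is convex in $p$ and is an increasing function of $|p|$. It also gives
\begin{gather}
\mu(z)+\underline d|p|^2\le H(p,z)\le\mu(z)+\overline d|p|^2,\label{eq:H1}\\
|H(p,z)-H(p,z')|\le\|\bA(z)-\bA(z')\|,\qquad|H(sp,z)-s^2H(p,z)|\le M|1-s^2|\label{eq:H2}
\end{gather}
for $s>0$. Integrating $F_\vartheta[U]\le-c$ in $t$ at a single point $x$ gives $c\le M$. Together with the choice $U=0$, this shows that $|C(\vartheta)|\le M$.

Let $\bB=(b_{ij})$ be symmetric with $b_{ij}\ge0$ for $i\neq j$, and let $\xi_1,\dots,\xi_n>0$. Since $v_i^2\xi_j/\xi_i+v_j^2\xi_i/\xi_j\ge2v_iv_j$, we have
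\begin{equation}\label{eq:amgm}
\sum_{i,j}v_i^2\,b_{ij}\frac{\xi_j}{\xi_i}\ge v^{\rm T}\bB v\qquad\text{for all }v\in\R^n.
\end{equation}

Put $r(x)={\rm dist}(x,\partial\Omega)$ and $Q_\delta=\{(x,t)\in Q:r(x)\ge\delta\}$. We denote by $\eta=\eta_\delta$ a smooth probability density compactly supported in $\{|z|<\delta\}\subset\R^{N+1}$. Then
\begin{equation}\label{eq:moll}
\|\eta*f\|_{C^1(Q_{2\delta})}\le K_\delta\|f\|_{L^1(Q_\delta)}.
\end{equation}
Mollification loses a strip along the boundary, and the next lemma recovers it.

\begin{lemma}\label{lem:bdry}
For small $\delta>0$ there is $\sigma(\delta)$, depending only on $\delta$, $\Omega$ and $\bA$ and tending to $0$ with $\delta$, with the following property. If $u\in C^1(Q_{2\delta})$ and $F_\vartheta[u]\le-c$ on $Q_{2\delta}$, then some $W\in C^1(\overline Q)$ satisfies
\[
F_\vartheta[W]\le-c+\sigma(\delta)\ \text{ on }\overline Q,\qquad\partial_\nu W=0\ \text{ on }\partial\Omega\times\T.
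\]
In particular, $c\le C(\vartheta)+\sigma(\delta)$.
\end{lemma}

\begin{proof}
We move points inward along the normals by the $C^1$ map
\[
\Phi(x)=x+\chi(r(x))\nabla r(x),\qquad\chi(r)=\frac{(4\delta-r)_+^2}{8\delta},
\]
which is the identity where $r\ge4\delta$. We have $|\Phi(x)-x|\le2\delta$ and $r\circ\Phi=r+\chi(r)\ge2\delta$. Moreover,
\[
D\Phi=I+\chi'(r)\nabla r\otimes\nabla r+\chi(r)D^2r .
\]
As $-1\le\chi'\le0$, it follows that $\|D\Phi\|\le1+\kappa\delta$ with $\kappa=\kappa(\Omega)$. On $\partial\Omega$ we have $D\Phi\,\nu=0$, because $\chi'(0)=-1$, $\nabla r=-\nu$ and $D^2r\,\nabla r=0$. Set
\begin{equation}\label{eq:W}
W(x,t)=s^2u(\Phi(x),t),\qquad s=(1+\kappa\delta)^{-1}.
\end{equation}
Then $\partial_\nu W=0$ and $|\nabla W(x,t)|\le s|(\nabla u)(\Phi(x),t)|$. By \eqref{eq:H2},
\[
F_\vartheta[W]\le-s^2c+M(1-s^2)+m(2\delta).
\]
Since $c\le M$, we may take $\sigma(\delta)=2M(1-s^2)+m(2\delta)$.
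\end{proof}

\section{\bf Asymptotics near the origin}\label{sec:asym}

The first two propositions make up Theorem~\ref{th:estimate}. In their proofs $\vartheta=\omega/\sqrt\rho$, $\lambda=\lambda(\omega,\rho)$, and $\varphi$ is the positive eigenfunction.

\begin{proposition}\label{prop:lower}
For all $\omega,\rho>0$ we have $\lambda(\omega,\rho)\ge C(\omega/\sqrt\rho)$.
\end{proposition}

\begin{proof}
Let $U\in C^1(\overline Q)$ satisfy $F_\vartheta[U]\le-c$, and put $w=e^{U/\sqrt\rho}\varphi$. Then
\begin{equation}\label{eq:weight}
\begin{split}
\omega e^{2U/\sqrt\rho}\varphi_i\,\partial_t\varphi_i&=\tfrac\omega2\partial_t(w_i^2)-\vartheta w_i^2\,\partial_tU,\\
\rho\nabla\varphi_i\cdot\nabla\big(e^{2U/\sqrt\rho}\varphi_i\big)&=\rho|\nabla w_i|^2-w_i^2|\nabla U|^2.
\end{split}
\end{equation}
Testing \eqref{eq:main} with $e^{2U/\sqrt\rho}\varphi$ and using \eqref{eq:ray}, we get
\[
\lambda\int_Q|w|^2=\rho\sum_id_i\int_Q|\nabla w_i|^2-\int_Q\Big[\vartheta|w|^2\partial_tU+w^{\rm T}\big(|\nabla U|^2\bD+\bA\big)w\Big]\ge c\int_Q|w|^2.\qedhere
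\]
\end{proof}

\begin{proposition}\label{prop:upper}
Assume \eqref{eq:I}. For each small $\delta>0$ there is $K$, independent of $\omega$ and $\rho$, such that
\[
\lambda(\omega,\rho)\le C(\omega/\sqrt\rho)+m(\delta)+\sigma(\delta)+K(\omega+\sqrt\rho).
\]
\end{proposition}

\begin{proof}
The letter $K$ denotes constants depending only on $\delta$, $\Omega$, $\bD$ and $\bA$. The functions $U_i=-\sqrt\rho\log\varphi_i$ satisfy $\partial_\nu U_i=0$ and
\begin{equation}\label{eq:log}
\vartheta\partial_tU_i-\sqrt\rho\,d_i\Delta U_i+d_i|\nabla U_i|^2+\sum_ja_{ij}\frac{\varphi_j}{\varphi_i}=-\lambda\qquad\text{a.e. in }Q.
\end{equation}

{\it Step 1.} We show that the functions $u_i=\eta*U_i$ satisfy
\begin{equation}\label{eq:close}
|\nabla u_i|+|\Delta u_i|\le K,\qquad|\partial_t(u_i-u_1)|+|\nabla(u_i-u_1)|\le K\sqrt\rho\qquad\text{on }Q_{2\delta}.
\end{equation}
Let $S=\sum_{j\ne k}a_{jk}\varphi_k/\varphi_j\ge0$. Integrate \eqref{eq:log} over $Q$ and sum over $i$. Since $\lambda\ge-M$ by Proposition~\ref{prop:lower},
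\begin{equation}\label{eq:int}
\int_Q\Big(\sum_id_i|\nabla U_i|^2+S\Big)=-\sum_i\int_Q(\lambda+a_{ii})\le2nM|\Omega|.
\end{equation}
By \eqref{eq:I} and the compactness of $Q_\delta$, there is $b>0$ such that, for each $z\in Q_\delta$, the pairs $\{j,k\}$ with $a_{jk}(z)\ge b$ form a connected graph. For an edge of this graph we have, at $z$,
\[
\Big|\log\frac{\varphi_j}{\varphi_k}\Big|\le\frac{a_{jk}}{b}\Big(\frac{\varphi_j}{\varphi_k}+\frac{\varphi_k}{\varphi_j}\Big).
\]
Summing along a simple path from $i$ to $1$ gives $|U_i-U_1|\le\sqrt\rho\,S/b$ on $Q_\delta$. Hence \eqref{eq:int} yields
\begin{equation}\label{eq:L1}
\|\nabla U_i\|_{L^1(Q_\delta)}\le K,\qquad\|U_i-U_1\|_{L^1(Q_\delta)}\le K\sqrt\rho,
\end{equation}
and \eqref{eq:close} follows from \eqref{eq:moll}.

{\it Step 2.} We show that $u_1$ is an approximate subsolution. Fix a constant unit vector $v\in\R^n$. Multiply \eqref{eq:log} by $v_i^2$, sum over $i$, and apply \eqref{eq:amgm} to the coupling term. Then convolve with $\eta$. Since $\eta*|\nabla U_i|^2\ge|\nabla u_i|^2$ and $\|\eta*\bA-\bA\|\le m(\delta)$, we obtain
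\[
\sum_iv_i^2\big(\vartheta\partial_tu_i-\sqrt\rho\,d_i\Delta u_i+d_i|\nabla u_i|^2\big)+v^{\rm T}\bA v\le-\lambda+m(\delta)\qquad\text{on }Q_{2\delta}.
\]
By \eqref{eq:close}, dropping the Laplacians and replacing each $u_i$ by $u_1$ costs at most $K(\vartheta\sqrt\rho+\sqrt\rho)$. As $\vartheta\sqrt\rho=\omega$, this gives
\[
\vartheta\partial_tu_1+v^{\rm T}\big(|\nabla u_1|^2\bD+\bA\big)v\le-\lambda+m(\delta)+K(\omega+\sqrt\rho)
\]
at every point of $Q_{2\delta}$ and for every unit vector $v$. The maximum of the left side over $v$ is $F_\vartheta[u_1]$, so Lemma~\ref{lem:bdry} finishes the proof.
\end{proof}

\begin{remark}
Condition \eqref{eq:I} is used only for the second bound in \eqref{eq:L1}. Since $|\log y|\le a(y+1/y)+|\log a|$ for $a,y>0$, that bound also holds if the pairs $\{j,k\}$ with $\log a_{jk}\in L^1_{\rm loc}(Q)$ form a connected graph. Theorems~\ref{th:limits} and~\ref{th:estimate} therefore remain true in that case, which includes every fully coupled real-analytic $\bA$.
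\end{remark}

Next we read off the properties of $C$ from \eqref{eq:C}.

\begin{proposition}\label{prop:C}
The function $C$ is continuous and non-decreasing on $(0,\infty)$, with limits $\underline C$ at $0$ and $C_*$ at $\infty$.
\end{proposition}

\begin{proof}
{\it Step 1. Scaling.} Let $0<s<1$. The monotonicity of $H$ in $|p|$ and \eqref{eq:H2} give
\[
F_\vartheta[sU]\le F_{s\vartheta}[U],\qquad F_{s\vartheta}[sU]\le s^2F_\vartheta[U]+M(1-s^2).
\]
Hence $0\le C(\vartheta)-C(s\vartheta)\le2M(1-s^2)$, which proves monotonicity and continuity.

{\it Step 2. Lower bounds.} Let $g\ge\mu$, with $g$ and $\nabla g$ continuous on $\overline Q$. Put $\hat g(x)=\int_0^1g(x,t)\,{\rm d}t$ and $G(x,t)=\int_0^t(\hat g(x)-g(x,\tau))\,{\rm d}\tau$. Taking $U=G/\vartheta$ in \eqref{eq:C} and using \eqref{eq:H1}, we find
\[
C(\vartheta)\ge-\max\hat g-\overline d\,\vartheta^{-2}\max|\nabla G|^2.
\]
For $g(t)=\max_x\mu(x,t)$ this reads $C(\vartheta)\ge\underline C$. For smooth $g$ with $\mu\le g\le\mu+\epsilon$ it gives $\lim_{\vartheta\to\infty}C(\vartheta)\ge C_*-\epsilon$, where $\epsilon>0$ is arbitrary.

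{\it Step 3. Upper bounds.} Let $U\in C^1(\overline Q)$ satisfy $F_\vartheta[U]\le-c$, and let $\gamma:\T\to\overline\Omega$ be a Lipschitz loop. By \eqref{eq:H1},
\[
\vartheta\frac{\rm d}{{\rm d}t}U(\gamma(t),t)\le-c-\mu-\underline d|\nabla U|^2+\vartheta\dot\gamma\cdot\nabla U\le-c-\mu+\frac{\vartheta^2|\dot\gamma|^2}{4\underline d}.
\]
Integration over a period yields
\[
C(\vartheta)\le-\int_0^1\mu(\gamma(t),t)\,{\rm d}t+\frac{\vartheta^2}{4\underline d}\int_0^1|\dot\gamma|^2\,{\rm d}t.
\]
Constant loops give $C(\vartheta)\le C_*$. Now fix an integer $k\ge2$, and let $x_j$ maximize $\mu(\cdot,j/k)$, with $x_k=x_0$. On $[j/k,(j+1)/k]$, let $\gamma$ rest at $x_j$ except during the last $k^{-2}$ units of time, in which it travels to $x_{j+1}$. This loop gives $\lim_{\vartheta\to0}C(\vartheta)\le\underline C+2m(1/k)+2M/k$, and we let $k\to\infty$.
\end{proof}

It remains to relate \eqref{eq:C} to \eqref{eq:HJ}. Recall that $U\in C(\overline Q)$ is a viscosity subsolution of \eqref{eq:HJ} if the following holds whenever $\phi$ is $C^1$ and $U-\phi$ has a local maximum at $z\in\overline Q$: either $F_\vartheta[\phi](z)\le-c$, or $z\in\partial\Omega\times\T$ and $\partial_\nu\phi(z)\le0$. For supersolutions one takes local minima and reverses both inequalities. A solution has both properties.

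\begin{proposition}\label{prop:unique}
If \eqref{eq:HJ} has a viscosity solution $U\in C(\overline Q)$, then $c=C(\vartheta)$.
\end{proposition}

\begin{proof}
{\it Step 1.} We prove $c\le C(\vartheta)$, using only the subsolution property at interior points. The sup-convolution
\[
U^\delta(z)=\max_{z'\in\overline\Omega\times\R}\big\{U(z')-\delta^{-3}|z'-z|^2\big\}
\]
is Lipschitz and periodic, and it tends uniformly to $U$ as $\delta\to0$. For small $\delta$, every maximizer satisfies $|z'-z|<\delta$. If $U^\delta$ is differentiable at $z\in Q_\delta$, its space-time gradient is $2\delta^{-3}(z'-z)$. This is also the gradient of the test function $\delta^{-3}|\cdot-z|^2$ at the interior point $z'$. Hence $F_\vartheta[U^\delta]\le-c+m(\delta)$ a.e. in $Q_\delta$. By Jensen's inequality and \eqref{eq:H2}, $F_\vartheta[\eta*U^\delta]\le-c+2m(\delta)$ on $Q_{2\delta}$. Lemma~\ref{lem:bdry} and formula \eqref{eq:W} now provide $W_\delta\in C^1(\overline Q)$ such that, as $\delta\to0$,
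\begin{equation}\label{eq:approx}
\max_{\overline Q}F_\vartheta[W_\delta]\le-c+o(1),\qquad\partial_\nu W_\delta=0,\qquad W_\delta\to U\text{ uniformly}.
\end{equation}
Thus $c\le C(\vartheta)$.

{\it Step 2.} Suppose that $c<C(\vartheta)$. By \eqref{eq:C} and Lemma~\ref{lem:bdry}, some $W\in C^1(\overline Q)$ satisfies $F_\vartheta[W]<-c$ on $\overline Q$ and $\partial_\nu W=0$. Add to $W$ a small positive multiple of a smooth function of $x$ with negative normal derivative. Then $F_\vartheta[W]<-c$ and $\partial_\nu W<0$, so the supersolution property fails at a minimum point of $U-W$.
\end{proof}

\begin{proof}[Proof of Theorems {\rm\ref{th:limits}} and {\rm\ref{th:estimate}}]
Choose $\delta$ with $m(\delta)+\sigma(\delta)\le\epsilon$. Propositions~\ref{prop:lower} and~\ref{prop:upper} give Theorem~\ref{th:estimate}. In particular, $\lambda(\omega,\rho)-C(\omega/\sqrt\rho)\to0$ as $(\omega,\rho)\to(0,0)$, however $\omega/\sqrt\rho$ behaves. Parts (ii) and (iii) of Theorem~\ref{th:limits} then follow from Proposition~\ref{prop:C}. In part (i), the constant is identified by Proposition~\ref{prop:unique}, and a solution is supplied by Proposition~\ref{prop:exist} below.
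\end{proof}

\section{\bf Monotonicity in frequency and diffusion rate}\label{sec:mono}

For $V,w\in X^n$ set
\[
E_{\omega,\rho}(V,w)=\int_Q\Big(\rho\sum_id_i|\nabla w_i|^2-w^{\rm T}\bB w\Big),
\]
where $\bB$ is the symmetric matrix with entries
\[
b_{ii}=a_{ii}+\partial_tV_i+\frac{\rho}{\omega^2}d_i|\nabla V_i|^2,\qquad b_{ij}=a_{ij}\cosh\frac{V_i-V_j}{\omega}\quad(i\ne j).
\]
The following formula is in the spirit of Holland's principle \cite{Ho} for elliptic operators. The substitution in Step~2 of its proof also appears in \cite[Theorem 4.2]{Liu}.

\begin{lemma}\label{lem:maxmin}
With $V$ ranging over $X^n$, and $w$ over the elements of $X^n$ with positive components,
\[
\lambda(\omega,\rho)=\max_V\,\inf_w\,\frac{E_{\omega,\rho}(V,w)}{\int_Q|w|^2}.
\]
\end{lemma}

\begin{proof}
{\it Step 1.} Given $V$, put $w_i=e^{V_i/\omega}\varphi_i$. Test the $i$-th equation of \eqref{eq:main} with $e^{2V_i/\omega}\varphi_i$, use \eqref{eq:weight} with $U=\sqrt\rho\,V_i/\omega$, and sum over $i$. The coupling term is $\sum_{i,j}a_{ij}e^{(V_i-V_j)/\omega}w_iw_j$, in which the symmetry of $\bA$ turns the exponential into a hyperbolic cosine. Thus $E_{\omega,\rho}(V,w)=\lambda\int_Q|w|^2$, and the infimum is at most $\lambda$ for every $V$.

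{\it Step 2.} Let $\psi(x,-t)$ be a positive eigenfunction for the matrix $\bA(x,-t)$. Then $\psi$ solves \eqref{eq:main} with $-\omega$ in place of $\omega$, and pairing with $\varphi$ shows that its eigenvalue is also $\lambda$. Define $\alpha$ and $V$ by $\varphi_i=\alpha_ie^{-V_i/\omega}$ and $\psi_i=\alpha_ie^{V_i/\omega}$. Divide the equations for $\varphi_i$ and $\psi_i$ by $\varphi_i$ and $\psi_i$ respectively, and average them. Since
\[
\frac12\Big(\frac{\Delta\varphi_i}{\varphi_i}+\frac{\Delta\psi_i}{\psi_i}\Big)=\frac{\Delta\alpha_i}{\alpha_i}+\frac{|\nabla V_i|^2}{\omega^2},\qquad
\frac12\Big(\frac{\varphi_j}{\varphi_i}+\frac{\psi_j}{\psi_i}\Big)=\frac{\alpha_j}{\alpha_i}\cosh\frac{V_i-V_j}{\omega},
\]
the result is $-\rho\bD\Delta\alpha-\bB\alpha=\lambda\alpha$, with $\partial_\nu\alpha=0$. Test the $i$-th component with $w_i^2/\alpha_i$ and sum. The inequality $\nabla\alpha_i\cdot\nabla(w_i^2/\alpha_i)\le|\nabla w_i|^2$ and \eqref{eq:amgm} give $\lambda\int_Q|w|^2\le E_{\omega,\rho}(V,w)$ for this $V$ and every $w$.
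\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{th:mono}}]
The hypotheses give $\rho_1\le\rho_2$, $\rho_1/\omega_1^2\ge\rho_2/\omega_2^2$ and $\omega_1\le\omega_2$. Hence $E_{\omega_1,\rho_1}(V,w)\le E_{\omega_2,\rho_2}(V,w)$ term by term when $w$ is positive, and Lemma~\ref{lem:maxmin} applies.
\end{proof}

\section{\bf Solvability of the limit equation and two examples}\label{sec:exist}

We follow the usual Lax--Oleinik construction \cite{Fa}, with paths confined to $\overline\Omega$ as in \cite{So}.

\begin{proposition}\label{prop:exist}
For each $\vartheta>0$ there is $c$ for which \eqref{eq:HJ} has a viscosity solution $U\in C(\overline Q)$. If $\bA$ is Lipschitz in $t$, uniformly in $x$, then $U$ can be taken Lipschitz.
\end{proposition}

\begin{proof}
Replacing $U$ by $\vartheta U$ and $\bD$ by $\vartheta^{-2}\bD$, we may assume $\vartheta=1$. The Lagrangian $L(\zeta,z)=\max_p\{p\cdot\zeta-H(p,z)\}$ is continuous and satisfies $-M\le L\le M+|\zeta|^2/(4\underline d)$. It inherits both inequalities in \eqref{eq:H2} from $H$. Let $h(y,x,t)$ be the infimum of the action $\int_0^tL(\dot\gamma,\gamma,\tau)\,{\rm d}\tau$ over Lipschitz paths in $\overline\Omega$ from $y$ to $x$. For $f\in C(\overline\Omega)$ and $t>0$, put $T_tf(x)=\inf_y\{f(y)+h(y,x,t)\}$.

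{\it Step 1. Construction of $U$.} Any $x,x'\in\overline\Omega$ are joined in $\overline\Omega$ by a path of length at most $K|x-x'|$. In particular, $h$ is bounded for $1\le t\le2$. Let $t,t'\in[1,2]$ with $0<\ell:=|x-x'|+|t-t'|\le1/2$, and put $s=t/(t'-\ell)\in[1,1+4\ell]$. Suppose that a path $\gamma$ from $y$ to $x$ has action $J$ on $[0,t]$. Then $\tau\mapsto\gamma(s\tau)$ has action
\[
\frac1s\int_0^tL(s\dot\gamma(\tau),\gamma(\tau),\tau/s)\,{\rm d}\tau\le sJ+K\ell+2m_0(2\ell)
\]
on $[0,t'-\ell]$, where $m_0$ is the modulus of continuity of $\bA$ in $t$. Moving on to $x'$ in the remaining time $\ell$ costs at most $K\ell$. Exchanging the two endpoints as well, we get
\[
|h(y,x',t')-h(y,x,t)|\le K\ell+2m_0(2\ell).
\]
The same bound holds for $|T_{t'}f(x')-T_tf(x)|$, uniformly in $f$.

The continuous map $f\mapsto T_1f-\min T_1f$ of $C(\overline\Omega)$ thus has relatively compact range. Schauder's theorem gives $f$ and $c$ with $T_1f=f+c$. Since $T_{t+1}=T_tT_1$, the function $U(x,t)=T_tf(x)-ct$ is $1$-periodic. It is continuous, and it is Lipschitz if $m_0(\ell)\le K\ell$. Splitting paths at a time $t_0<t$ gives
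\begin{equation}\label{eq:dpp}
U(x,t)=\inf_{\gamma(t)=x}\Big\{U(\gamma(t_0),t_0)+\int_{t_0}^t\big(L(\dot\gamma,\gamma,\tau)-c\big)\,{\rm d}\tau\Big\}.
\end{equation}

{\it Step 2. $U$ is a subsolution.} As usual, it suffices to consider strict extrema. Let $U-\phi$ have a strict local maximum at $z$. If $z\in Q$, short straight paths in \eqref{eq:dpp} give $\partial_t\phi+\zeta\cdot\nabla\phi\le L(\zeta,z)-c$ at $z$ for all $\zeta$. By convex duality, $F_1[\phi](z)\le-c$. Step~1 of the proof of Proposition~\ref{prop:unique} therefore provides $W_\delta$ as in \eqref{eq:approx}. If $z$ lies on the boundary, take local maximum points $z_\delta\to z$ of $W_\delta-\phi$. At an interior $z_\delta$ we have $F_1[\phi]\le-c+o(1)$, and at a boundary $z_\delta$ we have $\partial_\nu\phi\le0$. Letting $\delta\to0$ gives the required alternative.

{\it Step 3. $U$ is a supersolution.} Let $U-\phi$ have a strict local minimum, equal to $0$, at $z=(x,t)\in\overline Q$, and suppose that $F_1[\phi](z)<-c$. Choose a ball $B$ about $z$, of radius less than $1$, such that within $\overline\Omega\times\R$ we have $F_1[\phi]\le-c$ in $B$ and $U-\phi\ge\beta>0$ on $\partial B$. Take $t_0=t-1$ in \eqref{eq:dpp}. The graph of any competing path meets $\partial B$ for the last time at some point $z_1$. After that time, $\frac{\rm d}{{\rm d}\tau}\phi(\gamma(\tau),\tau)\le F_1[\phi]+L\le L-c$. Applying \eqref{eq:dpp} at $z_1$ to the earlier part of the path, we see that the expression in braces is at least $U(z_1)+\phi(z)-\phi(z_1)\ge U(z)+\beta$. This contradicts \eqref{eq:dpp}.
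\end{proof}

We finish by justifying the two changes of wording in Theorem~\ref{th:limits}. For ordinary differential systems, it is known that reducible matrices can spoil the limit $\omega\to0$; see \cite{MSS} and also \cite{BLSS}. Here is a smooth symmetric instance.

\begin{example}[Full coupling does not suffice]\label{ex:red}
Let $a,b\in C^\infty(\T)$ be nonzero and supported in $(0,\frac12)$ and $(\frac12,1)$ respectively, with $\int_0^1a=0$ and $b\ge0$. Put $\hat b=\int_0^1b$ and
\[
\bA=\begin{pmatrix}a(t)&b(t)\\b(t)&-a(t)\end{pmatrix},\qquad
\varphi_{1,2}(t)=\exp\Big(\frac1\omega\int_0^t(\pm a+b-\hat b)\,{\rm d}\tau\Big).
\]
This matrix is fully coupled. Since $\varphi_1=\varphi_2$ on the support of $b$, the vector $\varphi$ solves \eqref{eq:main}, and $\lambda(\omega,\rho)=-\hat b$ for all $\omega,\rho$. On the other hand, $\mu=|a|+b$. By Proposition~\ref{prop:C},
\[
\underline C=C(\vartheta)=C_*=-\hat b-\int_0^1|a|<\lambda(\omega,\rho).
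\]
So none of the limits in Theorem~\ref{th:limits}(iii) holds.
\end{example}

Cannarsa and Cardaliaguet \cite[Section 5]{CC} showed that Lipschitz bounds for time-dependent Hamilton--Jacobi equations cannot be independent of the regularity of the coefficients. The next example is a periodic counterpart.

\begin{example}[Continuity of $\bA$ does not give a Lipschitz solution]\label{ex:lip}
Let $n=d_1=\vartheta=1$ and $\Omega=(-1,1)$. Near the origin put $R=(x^2+t^2)^{1/2}$, $P=\log\log(1/R)$ and $G=xP-tP^2$, with $G(0,0)=0$. Since $R|\nabla_{x,t}P|=e^{-P}$,
\[
G_x=P+O(Pe^{-P}),\qquad G_t=-P^2+O(Pe^{-P}).
\]
Thus $G_x\to+\infty$ and $G_t+G_x^2\to0$ as $R\to0$. Multiply $G$ by a smooth cut-off that equals $1$ near the origin and is supported in $\{R<1/8\}$. Set $U(x,t)=G(x,t-\frac14)$ for $0\le t\le\frac12$, and extend $U$ to be odd and $1$-periodic in $t$.

The function $a=-U_t-U_x^2$ extends continuously to $\overline Q$. With $\bA=(a)$ and $c=0$, the function $U$ solves \eqref{eq:HJ} classically except at $(0,\pm\frac14)$. At those points its slope in $x$ is infinite, so no test function touches it from either side. Hence $U$ is a viscosity solution, and $C(1)=0$.

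Peano's theorem, applied to ${\rm d}t/{\rm d}x=1/(2U_x)$ at $(0,\frac14)$, gives a continuous curve $x=\gamma(t)$ through that point with $\dot\gamma=2U_x(\gamma,t)$ for $t\ne\frac14$. Continue it to $[0,\frac12]$ and extend it evenly and periodically. Then $\dot\gamma\to\infty$ as $t\to\frac14$, and
\[
\frac{\rm d}{{\rm d}t}U(\gamma(t),t)=\frac{\dot\gamma^2}4-a\qquad\text{for }t\ne\pm\tfrac14.
\]
Suppose that $W$ is a Lipschitz solution. By Proposition~\ref{prop:unique} its constant is $c=0$, and its approximations \eqref{eq:approx} satisfy $\frac{\rm d}{{\rm d}t}W_\delta(\gamma(t),t)\le\dot\gamma^2/4-a+o(1)$. Hence $(W-U)(\gamma(t),t)$ is non-increasing and, being periodic, is constant. It follows that $\dot\gamma^2/4-a=\frac{\rm d}{{\rm d}t}W(\gamma(t),t)\le K(1+|\dot\gamma|)$, which is impossible near $t=\frac14$.
\end{example}

\end{document}
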